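\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{mtheorem}{Theorem}
\newtheorem{mcor}{Corollary}
\newtheorem{mdefinition}{Definition}
\newtheorem{mhyp}{Hypothesis}
\newtheorem{mnotation}{Notation}
\theoremstyle{definition}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\hyp}{\mathfrak{hyp}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\vphi}{\varphi}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
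\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}

\title{External Products in Fusion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The product of a normal subsystem with a $p$-subgroup is known to exist and to be unique inside a given saturated fusion system. We classify such products when no ambient system is given. For odd $p$ the product is unique up to isomorphism, so a saturated fusion system $\E$ is determined up to isomorphism by its $p$-group and the subsystem $O^p(\E)$. For $p=2$ we find the exact condition for uniqueness. At every prime, we reduce existence and uniqueness of arbitrary extensions of a fusion system to the case of products.
\end{abstract}

\maketitle

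\section{Introduction}

Let $\F$ be a saturated fusion system on a finite $p$-group $S$, let $\F_0$ be a normal subsystem on $S_0$, and let $S_0\leq T\leq S$. Aschbacher \cite[Thm.~5]{As} constructed a product $(\F_0T)_\F$. Henke \cite[Thm.~1]{He1} gave explicit generators for it, together with a new proof that it is the only saturated \emph{subsystem $\E$ of $\F$} on $T$ with $O^p(\E)=O^p(\F_0)$. Since then, products have been constructed for two normal subsystems \cite{CH}, for a normal subsystem and certain subsystems of $N_\F(S_0)$ \cite{GH,He3}, and for a subnormal subsystem and a $p$-group normalizing it \cite[Thm.~B]{He4}.

\smallskip

Each of these products is formed inside a fixed system $\F$, and by \cite[Example~7.4]{He1} the same pair $(\F_0,T)$ can have different products in different ambient systems. The two products in that example are isomorphic, however. We show that this is always the case when $p$ is odd, and we determine at every prime what becomes of existence and uniqueness when $\F$ is removed. Our standing assumption is therefore only the following.

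\begin{mhyp}\label{Hyp}
$\F_0$ is a saturated fusion system on a finite $p$-group $S_0$, and $T$ is a finite $p$-group with $S_0\unlhd T$ and $\Aut_T(S_0)\leq\Aut(\F_0)$.
\end{mhyp}

\begin{mdefinition}
An \textbf{extension} of $\F_0$ on $T$ is a saturated fusion system on $T$ in which $\F_0$ is normal. A \textbf{product} of $\F_0$ with $T$ is a saturated fusion system $\E$ on $T$ with $\F_0\subseteq\E$ and $O^p(\E)=O^p(\F_0)$. Two fusion systems $\E,\E'$ on $T$ are \textbf{equivalent} if $\E'=\E^\sigma$ for some $\sigma\in\Aut(T)$ centralizing $S_0$ and $T/S_0$.
\end{mdefinition}

By \ref{Index}, the products are exactly the systems $(\F_0T)_\F$ for varying $\F$. We write $J(S_0)$ for the subgroup generated by the abelian subgroups of $S_0$ of maximal order. Its normalizer in $\F_0$ is constrained and thus has a model.

\begin{mtheorem}\label{Odd}
Suppose $p$ is odd, and let $G_0$ be a model for $N_{\F_0}(J(S_0))$.
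\begin{itemize}
\item[(a)] Any two products of $\F_0$ with $T$ are equivalent, and hence isomorphic.
\item[(b)] A product exists if and only if there is a finite group $G=G_0T$ with $G_0\unlhd G$ and $G_0\cap T=S_0$. In that case there are exactly $|H^1(T/S_0,Z(S_0)/Z(\F_0))|$ products.
\end{itemize}
\end{mtheorem}

Applying (a) with $O^p(\E)$ as $\F_0$ gives the next statement. For odd $p$, it allows one to delete the words ``subsystem of $\F$'' from the uniqueness theorem, provided uniqueness is understood up to isomorphism.

\begin{mcor}\label{OddCor}
Let $p$ be odd, and let $\E,\E'$ be saturated fusion systems on $T$ with $O^p(\E)=O^p(\E')$. Then $\E'=\E^\sigma$ for some $\sigma\in\Aut(T)$ centralizing $\hyp(\E)$ and $T/\hyp(\E)$.
\end{mcor}

Both parts of Theorem~\ref{Odd} fail for $p=2$; see Example~\ref{A6}. To cover all primes, let $\LL_0$ be the centric linking system of $\F_0$, and let $A$ be its group of rigid automorphisms, that is, of automorphisms inducing the identity on $S_0$. This is an abelian $p$-group, and conjugation gives a homomorphism of $\Aut(\F_0)$-modules
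\[\zeta\colon Z(S_0)\longrightarrow A.\]

\begin{mtheorem}\label{All}
Let $p$ be any prime.
\begin{itemize}
\item[(a)] A product of $\F_0$ with $T$ exists if and only if the class in $H^2(T/S_0,A)$ of the extension \eqref{Obs} below is zero.
\item[(b)] If products exist, then $H^1(T/S_0,A)$ acts regularly on them, and the cokernel of
\[\zeta_*\colon H^1(T/S_0,Z(S_0))\longrightarrow H^1(T/S_0,A)\]
acts regularly on their equivalence classes.
\item[(c)] This cokernel is trivial if $p$ is odd, and elementary abelian if $p=2$.
\end{itemize}
\end{mtheorem}

\begin{mtheorem}\label{Criterion}
For any prime $p$, the following conditions on $\F_0$ are equivalent.
\begin{itemize}
\item[(i)] $\zeta$ is a split epimorphism of $\Aut(\F_0)$-modules.
\item[(ii)] For every $T$, any two products of $\F_0$ with $T$ are equivalent.
\item[(iii)] For every $T$, any two products of $\F_0$ with $T$ are isomorphic via an automorphism of $T$ normalizing $S_0$.
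\end{itemize}
\end{mtheorem}

If $\F_0=O^p(\F_0)$, then every isomorphism between products normalizes $S_0$.

\smallskip

Our last theorem drops the requirement that $\F_0$ have $p$-power index. An extension then has a further invariant, which records the factor system together with its action on $S_0$. For a fusion system $\F$ on $T$ in which $S_0$ is strongly closed, define the \textbf{factor datum}
\[\X(\F):=\{(\vphi|_{S_0},\ov\vphi): S_0\leq P\leq T,\ \vphi\in\Hom_\F(P,T)\},\]
where $\ov\vphi\colon P/S_0\to T/S_0$ is the map induced by $\vphi$.

\begin{mtheorem}\label{Ext}
Let $p$ be any prime.
\begin{itemize}
\item[(a)] Two extensions $\F,\F'$ of $\F_0$ on $T$ are equivalent if and only if $\X(\F)=\X(\F')$ and the products $(\F_0T)_\F$ and $(\F_0T)_{\F'}$ are equivalent. In particular, for odd $p$, an extension on $T$ is determined up to equivalence by its factor datum.
\item[(b)] Let $\K$ be a saturated fusion system on $T$ with $S_0\unlhd\K$, $N_{\F_0}(S_0)\unlhd\K$ and $\Aut_\K(S_0)\leq\Aut(\F_0)$. Then $\F_0$ has an extension $\F$ on $T$ with $N_\F(S_0)=\K$ if and only if it has a product with $T$.
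\end{itemize}
\end{mtheorem}

The conditions on $\K$ in (b) hold for $N_\F(S_0)$ whenever $\F$ is an extension, so they are no restriction. One may view Theorem~\ref{Ext} as a version of Gasch\"utz's theorem in which the abelian kernel is replaced by an arbitrary saturated fusion system.

\smallskip

We use several earlier results in an essential way. The existence and uniqueness of linking systems is due to Chermak \cite{Ch}; see also \cite{Ol2,GL1}. Broto, Castellana, Grodal, Levi and Oliver \cite{BCGLO2} showed how to build a fusion system from an action of $T$ on $\LL_0$, and Oliver \cite{Ol1} generalized this. Parts (a) and (b) of Theorem~\ref{All} come from combining these results with the classical theory of group extensions. Theorem~\ref{Odd} and Theorem~\ref{All}(c) rest on work of Glauberman and Lynd on rigid automorphisms \cite{GL2} and on the splitting of $Z(S_0)$ \cite{GL3}. The longest argument concerns Theorem~\ref{Ext}(a) when $S_0$ is normal in both systems. If $S_0$ is even central, that case is covered by \cite[Section~6]{BCGLO2}. The factor datum is similar in spirit to the fusion action systems of Gelvin \cite{Ge}.

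\smallskip

Section~\ref{S2} contains background material. In Section~\ref{S3} we describe products in terms of actions on $\LL_0$, and in Section~\ref{S4} we deduce Theorems~\ref{Odd}--\ref{Criterion}. Sections~\ref{S5} and \ref{S6} deal with fusion systems in which $S_0$ is normal, and Theorem~\ref{Ext} is proved in Section~\ref{S7}. Consequences and examples follow in Section~\ref{S8}. Our terminology is that of \cite{AKO}. Morphisms and automorphisms act on the right and are composed from left to right. Cocycles and structural maps such as $\zeta$ are written on the left.

\begin{mnotation}
Put $Z:=Z(S_0)$ and $\ov T:=T/S_0$. For $P\leq T$ put $P_0:=P\cap S_0$. If $S_0\leq P$, then $\Sigma(P)$ is the group of automorphisms of $P$ centralizing $S_0$ and $\ov P$.
\end{mnotation}

\section{Preliminaries}\label{S2}

Let $S_0\leq P\leq T$. Sending $\sigma$ to the cocycle $\ov x\mapsto[x,\sigma]=x^{-1}(x\sigma)$ identifies $\Sigma(P)$ with $Z^1(\ov P,Z)$, and $\Sigma(P)/\Aut_Z(P)$ with $H^1(\ov P,Z)$. In particular, $\Sigma(P)$ is an abelian $p$-group. We write $[\sigma]$ for the cohomology class of $\sigma$.

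\subsection{Internal products}

\begin{theorem}[{\cite[Def.~1, Thm.~1, Lemma~4.7]{He1}}]\label{Internal}
Let $\F$ be an extension of $\F_0$ on $T$, and let $S_0\leq R\leq T$. There is exactly one saturated subsystem $\E=(\F_0R)_\F$ of $\F$ on $R$ with $O^p(\E)=O^p(\F_0)$. It contains $\F_0$, and it is generated on $R$ by the groups $O^p(\Aut_\E(P))$ with $P\leq R$ and $P_0\in\F_0^c$. For such $P$,
\[O^p(\Aut_\E(P))=O^p(\{\vphi\in\Aut_\F(P):[P,\vphi]\leq P_0,\ \vphi|_{P_0}\in\Aut_{\F_0}(P_0)\}).\]
\end{theorem}

\begin{lemma}\label{Index}
A saturated fusion system $\E$ on $T$ is a product of $\F_0$ with $T$ if and only if $\F_0$ is a subsystem of $p$-power index in $\E$. In that case $\F_0\unlhd\E$ and $\E=(\F_0T)_\E$.
\end{lemma}

\begin{proof}
Either condition gives $\hyp(\E)\leq S_0$. So $\E$ has a unique saturated subsystem $\E_0$ of $p$-power index on $S_0$, and $\E_0\unlhd\E$ \cite[Thm.~I.7.4]{AKO}. Moreover $O^p(\E_0)=O^p(\E)$ \cite[Subsection~7.2]{He1}. By \ref{Internal}, applied to $O^p(\E)\unlhd\E$, no other saturated subsystem of $\E$ on $S_0$ has this property. Thus both conditions say that $\F_0=\E_0$. The last assertion follows from \ref{Internal}.
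\end{proof}

For a product $\E$ and $S_0\leq R\leq T$, we set $\E_R:=(\F_0R)_\E$. The following Frattini argument is well known.

\begin{lemma}\label{Frattini}
An extension $\F$ of $\F_0$ on $T$ is generated by $(\F_0T)_\F$ and $N_\F(S_0)$.
\end{lemma}

\begin{proof}
Suppose these generate a proper subsystem $\G$. By Alperin's Fusion Theorem, there is $P\in\F^{frc}$ such that $\Aut_\G(P)\neq\Aut_\F(P)$, while all $\F$-morphisms defined on subgroups of larger order lie in $\G$. Then $S_0\not\leq P$, and $P_0\in\F_0^c$ by \cite[7.18]{As}. Let $H$ be the group in braces in \ref{Internal}. It is normal in $\Aut_\F(P)$, with Sylow $p$-subgroup $H_1:=H\cap\Aut_T(P)$. Hence $H=O^p(H)H_1\leq\Aut_\G(P)$. As $N_{S_0}(P)$ induces elements of $H_1$, each element of $N_{\Aut_\F(P)}(H_1)$ extends to $PN_{S_0}(P)>P$ and so lies in $\G$. This contradicts $\Aut_\F(P)=HN_{\Aut_\F(P)}(H_1)$.
\end{proof}

\subsection{Linking systems}
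A linking system $\LL$ comes with structural functors $\delta$ and $\pi$ \cite[Def.~III.4.1]{AKO}. We write $\wh x$ for any of the morphisms $\delta_{P,Q}(x)$. We use the following facts; see \cite[Def.~3.1, Lemma~3.2]{OV}. The maps $\delta_{P,Q}$ are injective. Morphisms can be cancelled on either side and have unique restrictions. If $\psi$ has source $P$ and $x\in P$, then $\wh x\psi=\psi\,\wh{x\pi(\psi)}$. If $Q\unlhd P$ are objects and $\psi\in\Aut_\LL(Q)$ normalizes $\wh P$, then $\psi$ extends to an element of $\Aut_\LL(P)$.

Call a functor between linking systems \emph{rigid} if it is the identity on objects and commutes with $\delta$ and $\pi$. Every saturated fusion system has a centric and a quasicentric linking system, each unique up to rigid isomorphism; see \cite{Ch,Ol2} and \cite[Thm.~A]{He2}.

The group $\Aut(\LL_0)$ consists of those automorphisms $\alpha$ of the category $\LL_0$ for which there is $\beta=\mu(\alpha)\in\Aut(\F_0)$ with $P\alpha=P\beta$, $\wh s\alpha=\wh{s\beta}$ and $\pi(\psi\alpha)=\beta^{-1}\pi(\psi)\beta$ for all $P$, $s$ and $\psi$. By the uniqueness of $\LL_0$, the homomorphism $\mu\colon\Aut(\LL_0)\to\Aut(\F_0)$ is surjective. Its kernel is $A$. An element of $A$ fixes every $\wh s$ and multiplies each morphism with source $P$ by an element of $\wh{Z(P)}$. So $A$ is an abelian $p$-group, and $\Aut(\F_0)$ acts on it.

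For $s\in S_0$, let $\kappa_s\in\Aut(\LL_0)$ be the conjugation $\psi\mapsto\wh s^{\,-1}\psi\wh s$. Then $\alpha^{-1}\kappa_s\alpha=\kappa_{s\mu(\alpha)}$. Hence $\kappa_s$ centralizes $A$, and $A$ is a $\ov T$-module. The map $\zeta$ is given by $\zeta(z)=\kappa_z$. Its kernel consists of the elements of $Z$ fixed by every $\pi(\psi)$, so it equals $Z(\F_0)$.

\begin{theorem}[{\cite[Prop.~2.4, Thm.~3.9, Section~4]{BCGLO2}}]\label{BCGLO}
\leavevmode
\begin{itemize}
\item[(a)] Let $\E$ be saturated on $T$, with quasicentric linking system $\LL$, and suppose $\F_0$ has $p$-power index in $\E$. There is a unique functor $\lambda$ from $\LL$ to the group $\ov T$ which sends every $\wh t$ to $\ov t$. The members of $\F_0^c$ are objects of $\LL$, and the morphisms $\psi$ between them with $\lambda(\psi)=1$ form a centric linking system $\LL^\lambda$ for $\F_0$.
\item[(b)] Let $t\mapsto\rho_t$ be a homomorphism $T\to\Aut(\LL_0)$ with
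\begin{equation}\label{LiftEq}
\mu(\rho_t)=c_t|_{S_0}\quad(t\in T),\qquad\rho_s=\kappa_s\quad(s\in S_0).
\end{equation}
Then there are $\E$ and $\LL$ as in (a), and a rigid embedding $\LL_0\to\LL$ under which each $\rho_t$ becomes conjugation by $\wh t$.
\end{itemize}
\end{theorem}

For (b), see also \cite[Thm.~9]{Ol1}.

Put $J:=J(S_0)$. We may take $G_0=\Aut_{\LL_0}(J)$ as our model for $N_{\F_0}(J)$, with $S_0$ identified with $\wh{S_0}$. Then $\Aut(\LL_0)$ acts on $G_0$. Set $C:=C_A(G_0)$. Glauberman and Lynd prove:
\begin{equation}\label{GL}
C=1\text{ if $p$ is odd, and $C$ has exponent at most $2$ if $p=2$.}
\end{equation}
This is recorded in \cite{GL2}, in the remark after the proofs of Theorems~1.1 and 1.2 in the centric case. The next lemma is also essentially theirs; compare \cite{GL2,GL3}.

\begin{lemma}\label{Split}
\leavevmode
\begin{itemize}
\item[(a)] An automorphism of $G_0$ centralizing $S_0$ is conjugation by an element of $Z$.
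\item[(b)] There is an $\Aut(\F_0)$-submodule $W$ of $Z$ such that $\zeta$ is injective on $W$ and $A=\zeta(W)\times C$ as $\Aut(\F_0)$-modules.
\end{itemize}
\end{lemma}

\begin{proof}
Such an automorphism $\alpha$ gives a cocycle $g\mapsto[g,\alpha]$ with values in $C_{G_0}(J)=Z(J)$. This cocycle vanishes on the Sylow $p$-subgroup $S_0$ and is therefore a coboundary. So $\alpha$ is conjugation by an element of $Z(J)$, which must centralize $S_0$. This proves (a) and shows that $A=\zeta(Z)C$.

We have $Z(G_0)\leq Z\leq Z(J)$. Let $W$ be the kernel of the homomorphism $Z\to Z(G_0)$, $z\mapsto\prod_gz^g$, where $g$ runs over representatives of the cosets $S_0g$ in $G_0$. On $Z(G_0)$ this is the $|G_0:S_0|$-th power map, so $Z=W\times Z(G_0)$. Since $\zeta^{-1}(C)=Z(G_0)$, and since $W$ and $C$ are invariant under $\Aut(\LL_0)$, part (b) follows.
\end{proof}

\section{Properties of products}\label{S3}

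\begin{definition}\label{LiftDef}
A \textbf{lift} on $T$ is a homomorphism $\rho\colon T\to\Aut(\LL_0)$ satisfying \eqref{LiftEq}. For $P\leq T$ with $P_0\in\F_0^c$, let $B_\rho(P)$ be the set of $\vphi\in\Aut(P)$ such that $[P,\vphi]\leq P_0$ and, for some $\psi\in\Aut_{\LL_0}(P_0)$,
\begin{equation}\label{BEq}
\wh{[x,\vphi]}=(\psi\rho_x)^{-1}\psi\qquad\text{for all }x\in P.
\end{equation}
Let $\E(\rho)$ be the fusion system on $T$ generated by the sets $B_\rho(P)$.
\end{definition}

Taking $x\in P_0$ in \eqref{BEq} gives $\vphi|_{P_0}=\pi(\psi)\in\Aut_{\F_0}(P_0)$.

Suppose $T'$ also satisfies Hypothesis~\ref{Hyp}, and $\beta\colon T\to T'$ is an isomorphism with $\beta|_{S_0}\in\Aut(\F_0)$. Choose $\alpha\in\Aut(\LL_0)$ with $\mu(\alpha)=\beta|_{S_0}$. Applying $\alpha$ to \eqref{BEq} shows:
\begin{equation}\label{Transport}
\rho'_{t\beta}:=\alpha^{-1}\rho_t\alpha\text{ is a lift on $T'$, }\quad B_{\rho'}(P\beta)=B_\rho(P)^\beta,\quad\E(\rho')=\E(\rho)^\beta.
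\end{equation}
In particular, $A$ acts on the lifts by conjugation, and $\E(\rho)$ depends only on the $A$-class of $\rho$. The choice $\beta=c_t$, $\alpha=\rho_t$ gives $B_\rho(P)^{c_t}=B_\rho(P^t)$.

\begin{proposition}\label{Bij}
The map $\rho\mapsto\E(\rho)$ induces a bijection from the $A$-classes of lifts on $T$ to the products of $\F_0$ with $T$.
\end{proposition}

\begin{proof}
Let $\E$ be a product, with quasicentric linking system $\LL$. Say that a lift $\rho$ \emph{belongs} to $\E$ if some rigid embedding $\LL_0\to\LL$ turns each $\rho_t$ into conjugation by $\wh t$. As $\LL$ is unique up to rigid isomorphism, this does not depend on the choice of $\LL$. By \ref{Index} and \ref{BCGLO}(b), every lift belongs to a product. Conversely, $\LL^\lambda$ is rigidly isomorphic to $\LL_0$ and invariant under conjugation by each $\wh t$. So some lift belongs to $\E$.

By Alperin's Fusion Theorem, $\LL_0$ is generated by the morphisms $\wh s$ with $s\in S_0$ and by restrictions of automorphisms of order prime to $p$. Under a rigid embedding, $\lambda$ is trivial on all of these. So the image of the embedding lies in $\LL^\lambda$, and equals it by a count of morphisms. Two rigid embeddings thus differ by an element of $A$. Hence the lifts belonging to $\E$ form one $A$-class.

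It remains to show that $\E=\E(\rho)$ if $\rho$ belongs to $\E$. Identify $\LL_0$ with $\LL^\lambda$, and let $P_0\in\F_0^c$. In the group $\Aut_\LL(P_0)$, condition \eqref{BEq} reads
\begin{equation}\label{BEq2}
\wh{x\vphi}=\psi^{-1}\wh x\psi\qquad(x\in P).
\end{equation}
If this holds, then $\psi$ extends to some $\widetilde\psi\in\Aut_\LL(P)$, and $\pi(\widetilde\psi)=\vphi$. So $\E(\rho)\subseteq\E$. On the other hand, any $\vphi\in O^p(\Aut_\E(P))$ satisfies $[P,\vphi]\leq P\cap\hyp(\E)\leq P_0$, and equals $\pi(\widetilde\psi)$ for some $\widetilde\psi\in O^p(\Aut_\LL(P))$. Then $\lambda(\widetilde\psi)=1$, so the restriction $\psi$ of $\widetilde\psi$ to $P_0$ lies in $\LL_0$. It satisfies \eqref{BEq2}, whence $\vphi\in B_\rho(P)$. Now \ref{Internal} gives $\E\subseteq\E(\rho)$.
\end{proof}

\begin{lemma}\label{Restrict}
Let $\E=\E(\rho)$ and $S_0\leq R\leq T$.
\begin{itemize}
\item[(a)] $\E_R=\E(\rho|_R)$, and each member of a set $B_\rho(P)$ restricts to an $\E_R$-automorphism of $P\cap R$.
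\item[(b)] If $\alpha\in\Aut_{\F_0}(S_0)$ and $[\Aut_R(S_0),\alpha]\leq\Inn(S_0)$, then $\alpha$ extends to some $\vphi\in\Aut_\E(R)$ with $[R,\vphi]\leq S_0$.
\end{itemize}
\end{lemma}

\begin{proof}
The system $\E(\rho|_R)$ is a product of $\F_0$ with $R$ and lies in $\E$, so it is $\E_R$ by \ref{Internal}. A member of $B_\rho(P)$ centralizes $P/P_0$, and thus restricts to a member of $B_{\rho|_R}(P\cap R)$. This proves (a).

For (b), choose $\psi\in\Aut_{\LL_0}(S_0)$ with $\pi(\psi)=\alpha$, and work in $\LL$ as above. For $x\in R$, the commutator $[\wh x,\psi]$ lies in $\Aut_{\LL_0}(S_0)$ and induces an inner automorphism of $S_0$. So it lies in $\wh{S_0}$. Hence \eqref{BEq2} defines an element $\vphi\in B_\rho(R)$, which extends $\alpha$.
\end{proof}

If $\rho,\rho'$ are lifts on $T$, then $\ov t\mapsto\rho_t^{-1}\rho'_t$ is a cocycle $\ov T\to A$. For fixed $\rho$, every cocycle arises from exactly one $\rho'$, and conjugating $\rho$ or $\rho'$ by the elements of $A$ changes the cocycle precisely by the coboundaries. By \ref{Bij}, we may thus denote its class by
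\[d(\E(\rho),\E(\rho'))\in H^1(\ov T,A).\]
We write cohomology groups additively. For an injection $\beta$ normalizing $S_0$, the map $\beta^*$ on cohomology is induced by $(\beta^*f)(\ov x)=f(\ov{x\beta})\beta^{-1}$, where $\beta$ acts on the coefficients through $\beta|_{S_0}$.

\begin{lemma}\label{Diff}
Let $\E,\E',\E''$ be products of $\F_0$ with $T$.
\begin{itemize}
\item[(a)] $d(\E,\E'')=d(\E,\E')+d(\E',\E'')$, and $d(\,\cdot\,,\E)$ is a bijection from the set of products onto $H^1(\ov T,A)$.
\item[(b)] $d(\E_R,\E'_R)$ is the restriction of $d(\E,\E')$ to $\ov R$, for $S_0\leq R\leq T$.
\item[(c)] $\beta^*d(\E^\beta,(\E')^\beta)=d(\E,\E')$ for $\beta$ as in \eqref{Transport}.
\item[(d)] $d(\E^\sigma,\E)=\zeta_*[\sigma]$ for $\sigma\in\Sigma(T)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the preceding remarks, (b) from \ref{Restrict}(a), and (c) from \eqref{Transport}. For (d), write $\E=\E(\rho)$ and use \eqref{Transport} with $\beta=\sigma$ and $\alpha=1$. Then $\rho_t=\rho'_{t\sigma}=\rho'_t\,\zeta([t,\sigma])$.
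\end{proof}

\section{The proofs of Theorems~\ref{Odd}, \ref{All} and \ref{Criterion}}\label{S4}

Let $\widetilde T:=\{(t,\alpha)\in T\times\Aut(\LL_0):\mu(\alpha)=c_t|_{S_0}\}$, with normal subgroup $\widetilde S_0:=\{(s,\kappa_s):s\in S_0\}$. Since $\mu$ is surjective, there is an exact sequence
\begin{equation}\label{Obs}
1\longrightarrow A\longrightarrow\widetilde T/\widetilde S_0\longrightarrow\ov T\longrightarrow1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{All}]
The graphs of lifts are exactly the complements to $A$ in $\widetilde T$ which contain $\widetilde S_0$. So a lift exists if and only if \eqref{Obs} splits, and (a) follows from \ref{Bij}. Part (b) follows from \ref{Diff}(a),(d). By \ref{Split}(b), we have $H^1(\ov T,A)=H^1(\ov T,\zeta(W))\oplus H^1(\ov T,C)$, and the first summand lies in the image of $\zeta_*$. So the cokernel is a quotient of $H^1(\ov T,C)$, and \eqref{GL} yields (c).
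\end{proof}

\begin{proof}[Proof of Theorem~\ref{Odd}]
By \eqref{GL} and \ref{Split}, we have $A\cong Z/Z(\F_0)$, and restriction is an isomorphism from $A$ to $C_{\Aut(G_0)}(S_0)$. Thus (a) and the count in (b) follow from Theorem~\ref{All}.

If a product exists, then a lift $\rho$ makes $T$ act on $G_0$. In $T\ltimes G_0$, the elements $s\wh s^{\,-1}$ with $s\in S_0$ form a normal subgroup meeting $T$ and $G_0$ trivially. The quotient is a group $G$ as required.

Conversely, let $G$ be given and $t\in T$. Any $\alpha\in\Aut(\LL_0)$ with $\mu(\alpha)=c_t|_{S_0}$ differs from $c_t$ on $G_0$ by an element of $C_{\Aut(G_0)}(S_0)$. Hence exactly one $\rho_t\in\Aut(\LL_0)$ acts on $G_0$ as $c_t$. By this uniqueness, $\rho$ is a homomorphism and $\rho_s=\kappa_s$ for $s\in S_0$. So $\rho$ is a lift, and $\E(\rho)$ is a product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Criterion}]
By Theorem~\ref{All}(b), (i) implies (ii), and (ii) clearly implies (iii). Assume (iii). We construct one group $T$ which forces (i).

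Let $\Pi$ be a Sylow $p$-subgroup of $\Aut(\LL_0)$. It contains the normal $p$-subgroups $A$ and $\Pi_0:=\{\kappa_s:s\in S_0\}$. Let $U=C_p\wr\Pi$ be the regular wreath product, with base group $E$ and projection $\epsilon\colon U\to\Pi$. Let $U$ act on $S_0$ and $A$ through $\epsilon$, and set
\[T:=(S_0\times A)\rtimes U,\qquad\rho_{sau}:=\kappa_s\epsilon(u),\qquad\rho'_{sau}:=\kappa_sa\,\epsilon(u)\]
for $s\in S_0$, $a\in A$ and $u\in U$. As $[\Pi_0,A]=1$, both $\rho$ and $\rho'$ are lifts. Let $N$ and $N'$ be their kernels.

By (iii), there is $\beta\in\Aut(T)$ with $S_0\beta=S_0$ and $\E(\rho)^\beta=\E(\rho')$. It preserves the subsystem of $p$-power index on $S_0$, so $\beta|_{S_0}\in\Aut(\F_0)$. By \eqref{Transport} and \ref{Bij}, we get $N\beta=N'$.

Both $N$ and $N'$ contain $E$, so their centers lie in $C_T(E)=S_0\times A\times E$. This group meets $N$ in $\ker\zeta\times A\times E$, and it meets $N'$ in $\{z\zeta(z)^{-1}:z\in Z\}\times E$. The images of $N$ and $N'$ under the projection $T\to\Pi$ are $\Pi_0$ and $\Pi_0A$. So both kernels centralize $A$, and by \eqref{LiftEq} they centralize $S_0$. Therefore, as $T$-modules,
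\[X:=Z(N)\cong\ker\zeta\times A\times C_E(\Pi_0),\qquad X':=Z(N')\cong Z\times C_E(\Pi_0A).\]
Since $|X|=|X'|$, it follows that $\zeta$ is surjective. In particular $A\leq\Pi_0$. With $X_0:=\ker\zeta\times C_E(\Pi_0)$, we now have $X\cong X_0\times A$, and $\zeta$ induces an exact sequence $1\to X_0\to X'\to A\to1$.

We finish with the familiar counting argument for Miyata's splitting criterion. By left exactness of $\Hom_T$ in each variable,
\[|\Hom_T(X',X')|\leq|\Hom_T(X,X')|\leq|\Hom_T(X,X_0)|\,|\Hom_T(X,A)|=|\Hom_T(X,X)|.\]
The outer terms are equal because $X\beta=X'$. So $\Hom_T(X,X')\to\Hom_T(X,A)$ is surjective, and the projection $X\to A$ lifts to $X'$. This gives a $\Pi$-equivariant section of $\zeta$. Averaging it over the cosets of $\Pi$ in $\Aut(\LL_0)$ gives (i).
\end{proof}

\section{Derivations}\label{S5}

In this section and the next, $\K$ is a saturated fusion system on $T$ with $S_0\unlhd\K$. The system $\F_0$ plays no role.

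Call a set $\Delta$ of subgroups \emph{closed} in a fusion system $\G$ if it is nonempty and closed under $\G$-conjugacy and overgroups. Write $\OO_\Delta(\G)$ for the orbit category with object set $\Delta$. Functors on this category will be contravariant, with values in finite abelian $p$-groups.

\begin{lemma}\label{Limits}
Let $\G$ be saturated, and let $\Delta,\Delta'$ be closed with $\G^{cr}\subseteq\Delta\subseteq\Delta'\subseteq\G^c$.
\begin{itemize}
\item[(a)] A functor on $\OO_{\Delta'}(\G)$ has the same higher limits as its restriction to $\OO_\Delta(\G)$.
\item[(b)] The functor $P\mapsto Z(P)$ on $\OO_\Delta(\G)$ has $\lim^i=0$ for $i\geq2$.
\end{itemize}
\end{lemma}

\begin{proof}
Extending a functor by zero from a closed set to $\G^c$ does not change its higher limits. A functor supported on one class of centric subgroups which are not radical has $\lim^*=0$, by \cite[Prop.~3.2]{BLO} and \cite[Prop.~6.1(ii)]{JMO}. Filtering by conjugacy classes gives (a). Part (b) holds for $\Delta=\G^c$ by \cite[Thm.~3.4]{Ol2}, and hence in general by (a).
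\end{proof}

\begin{definition}
Let $\Delta$ be closed in $\K$, and let $M$ be a functor on $\OO_\Delta(\K)$. A \textbf{derivation} on $\Delta$ with values in $M$ assigns to each $\vphi\in\Hom_\K(P,T)$ with $P\in\Delta$ an element $e(\vphi)\in M(P)$, such that
\begin{equation}\label{Der}
e(c_t|_P)=0\quad(t\in T),\qquad e(\vphi\psi)=e(\vphi)+\vphi^*e(\psi)
\end{equation}
whenever the domain of $\psi$ contains $P\vphi$. It is \textbf{inner} if, for some $m\in M(T)$, it equals $\partial m\colon\vphi\mapsto\vphi^*m-m|_P$.
\end{definition}

Here $m|_P$ is the image of $m$ under the map induced by inclusion. By \eqref{Der}, $e(\psi|_P)=e(\psi)|_P$. Derivations are exactly the $1$-cocycles on $\OO_\Delta(\K)$ which vanish on inclusions. Any $1$-cocycle $e$ is cohomologous to one of these, namely $(\vphi\colon P\to Q)\mapsto e(\vphi\iota_Q)-e(\iota_P)$, where $\iota_P\colon P\to T$ is the inclusion. So $\lim^1M=0$ if and only if all derivations are inner.

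Let $\Delta_0$ be the set of all overgroups of $S_0$ in $T$. If $\Out_\K(S_0)$ acts on a finite abelian $p$-group $V$, then $H_V(P):=H^1(\ov P,V)$ is a functor on $\OO_{\Delta_0}(\K)$. The next lemma is the averaging argument of Gasch\"utz, carried out on a characteristic biset.

\begin{lemma}\label{Transfer}
To each derivation $e$ on $\Delta_0$ with values in $H_V$ one can assign an element $\tau(e)\in H_V(T)$ with $e=\partial\tau(e)$. The map $\tau$ is additive and natural in $V$.
\end{lemma}

\begin{proof}
For a point $\xi$ of a bifree $(T,T)$-biset, put $P_\xi:=\{x\in T:x\xi\in\xi T\}$, and define $\vphi_\xi\colon P_\xi\to T$ by $x\xi=\xi(x\vphi_\xi)$. There is a finite bifree biset $\Omega$ with the following properties.
\begin{itemize}
\item[($\Omega$1)] For each $\xi\in\Omega$, we have $S_0\leq P_\xi$, and $\vphi_\xi$ is a $\K$-morphism.
\item[($\Omega$2)] For $P\in\Delta_0$ and $\vphi\in\Hom_\K(P,T)$, there is a permutation $b$ of $\Omega$ with $b(x\xi t)=(x\vphi)b(\xi)t$ for all $x\in P$, $\xi\in\Omega$ and $t\in T$.
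\item[($\Omega$3)] $n:=|\Omega/T|$ is prime to $p$.
\end{itemize}
Indeed, \cite[Prop.~5.5]{BLO} gives all of this except $S_0\leq P_\xi$. Discard the points where that fails. The remaining points form a biset, and they are permuted by each $b$ because $S_0\vphi=S_0$. Their right $T$-orbits are the fixed points of $S_0$ on the original set of right orbits, so $n$ is unchanged modulo $p$.

For $P\in\Delta_0$, let $\xi$ run over representatives of $P\backslash\Omega/T$ and set
\[\Theta_P:=\sum_\xi\tr_{P\cap P_\xi}^P\,e(\vphi_\xi|_{P\cap P_\xi})\in H_V(P),\]
where $\tr$ is the cohomological transfer. By \eqref{Der}, the choice of representatives is irrelevant. The Mackey formula gives $\Theta_T|_P=\Theta_P$. For $\vphi$ and $b$ as in ($\Omega$2), we have $(P\cap P_\xi)\vphi=P\vphi\cap P_{b(\xi)}$, and $\vphi_\xi=\vphi\vphi_{b(\xi)}$ on $P\cap P_\xi$. Hence
\[\Theta_P=\sum_\xi|P:P\cap P_\xi|\,e(\vphi)+\vphi^*\Theta_{P\vphi}=n\,e(\vphi)+\vphi^*\Theta_T.\]
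So we may take $\tau(e):=-n^{-1}\Theta_T$, using the same $\Omega$ for all $V$ and $e$.
\end{proof}

The downward induction in the next proof follows the pattern of the extension arguments for fusion mapping triples in \cite{BCGLO2}.

\begin{lemma}\label{LimOne}
Let $\Delta$ be closed with $\K^{cr}\subseteq\Delta\subseteq\K^c\cap\Delta_0$. Then $\lim^1H_V=0$ over $\OO_\Delta(\K)$.
\end{lemma}

\begin{proof}
By \ref{Limits}(a) and \ref{Transfer}, it suffices to extend every derivation from $\K^c\cap\Delta_0$ to $\Delta_0$. Suppose $e$ is defined on a closed set $\Delta'$ with $\K^c\cap\Delta_0\subseteq\Delta'\subsetneq\Delta_0$. Choose a fully normalized $Q\in\Delta_0\setminus\Delta'$ of maximal order. As $Q$ is not centric, $Q<QC_T(Q)$. We extend $e$ to $\Delta'\cup Q^\K$, beginning with the following claim.
\begin{equation}\label{Claim}
\text{If $Q<R$, $\psi\in\Hom_\K(R,T)$ and $\psi|_Q=\id$, then $e(\psi)|_Q=0$.}
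\end{equation}
Replacing $R$ by $N_R(Q)$, we may assume that $\psi$ lies in $\mathcal N:=N_\K^{\Aut_T(Q)}(Q)$. This is a saturated system on $N_T(Q)$ by \cite[Prop.~I.5.2, Thm.~I.5.5]{AKO}. By Alperin's Fusion Theorem, $\psi$ is a composite of restrictions of $\mathcal N$-automorphisms $\chi$ of proper overgroups of $Q$, where each $\chi$ is induced by $N_T(Q)$ or has order $k$ prime to $p$. In the first case $e(\chi)=0$. In the second case, $\chi|_Q$ lies in the $p$-group $\Aut_T(Q)$ and is thus trivial. Then $0=e(\chi^k)|_Q=k\,e(\chi)|_Q$. So $e(\chi)|_Q=0$ in both cases. All the maps $\chi$ normalize $Q$, so \eqref{Der} gives \eqref{Claim}.

For $\alpha\in\Aut_\K(Q)$, choose an extension $\widetilde\alpha$ to $N_\alpha\geq QC_T(Q)$, and set $e(\alpha):=e(\widetilde\alpha)|_Q$. Let $\psi$ be any extension of $\alpha$ in $\K$ to a group $R>Q$. Then $Q<N_R(Q)\leq N_\alpha$, and on $N_R(Q)$ the maps $\psi$ and $\widetilde\alpha$ differ by a morphism as in \eqref{Claim}. Hence
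\begin{equation}\label{Compat}
e(\alpha)=e(\psi)|_Q.
\end{equation}
Using extensions to $QC_T(Q)$, we see that the product rule in \eqref{Der} holds on $\Aut_\K(Q)$.

For each $P\in Q^\K$, choose $\chi_P\in\Hom_\K(N_T(P),T)$ with $P\chi_P=Q$ and $\chi_Q=\id$. Put $e_P:=e(\chi_P)|_P$. For an isomorphism $\vphi\colon P\to P'$ in $\K$ between conjugates of $Q$, let $\alpha:=\chi_P^{-1}\vphi\chi_{P'}\in\Aut_\K(Q)$, and define
\[e(\vphi):=e_P+(\chi_P|_P)^*e(\alpha)-\vphi^*e_{P'}.\]
The product rule for these isomorphisms follows from the one on $\Aut_\K(Q)$. Suppose $\vphi$ extends to $\psi$ on $R>P$. Then $\chi_P^{-1}\psi\chi_{P'}$ extends $\alpha$ to $N_R(P)\chi_P>Q$. So \eqref{Compat} and the product rule on $\Delta'$ give $e(\vphi)=e(\psi)|_P$. It follows that \eqref{Der} holds on all of $\Delta'\cup Q^\K$, and induction completes the proof.
\end{proof}

\section{Fusion systems in which $S_0$ is normal}\label{S6}

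We prove in \ref{NormalCase} that $\K$ is determined up to equivalence by $\X(\K)$. For $P\in\Delta_0$, set
\[Y(P):=\{t\in C_T(S_0):[P,t]\leq S_0\},\]
and put
\[\Delta:=\{P\in\Delta_0:Y(Q)\leq Q\text{ for all }Q\in P^\K\}.\]
The set $\Delta$ is closed and depends only on $\X(\K)$.

\begin{lemma}\label{DeltaLemma}
We have $\K^{cr}\subseteq\Delta\subseteq\K^c$. For $P\in\Delta$, $\Sigma(P)\cap\Aut_\K(P)=\Aut_{Y(P)}(P)$.
\end{lemma}

\begin{proof}
Let $P\in\Delta_0$. Then $C_T(P)\leq Y(P)\leq N_T(P)$, so $\Delta\subseteq\K^c$. Also
\[\Aut_{Y(P)}(P)=\Sigma(P)\cap\Aut_T(P)\leq\Sigma(P)\cap\Aut_\K(P)\leq O_p(\Aut_\K(P)).\]
Any $P\in\K^{cr}$ contains $S_0$ \cite[Prop.~I.4.5]{AKO}, and the display gives $Y(P)\leq PC_T(P)=P$. So $\K^{cr}\subseteq\Delta$. If $P$ is fully normalized, then the first inclusion in the display is an equality by the Sylow axiom. For $P\in\Delta$, the group $Y(P)=C_P(S_0)\cap C_P(\ov P)$ is respected by $\K$-isomorphisms. Hence equality holds for every $P\in\Delta$.
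\end{proof}

If $\vphi\colon P\to Q$ is a $\K$-morphism between members of $\Delta$, then $Y(Q)\leq Y(P\vphi)=Y(P)\vphi$. Thus $P\mapsto Y(P)/Z$ is a functor on $\OO_\Delta(\K)$, and
\[I(P):=\Aut_{Y(P)}(P)/\Aut_Z(P)\leq\Sigma(P)/\Aut_Z(P)=H_Z(P)\]
defines a subfunctor of $H_Z$.

\begin{lemma}\label{LimTwo}
Over $\OO_\Delta(\K)$, we have $\lim^iI=0$ for $i\geq2$.
\end{lemma}

\begin{proof}
There is an exact sequence of functors
\[0\longrightarrow C_Z(P)\longrightarrow Z(P)\longrightarrow Y(P)/Z\longrightarrow I(P)\longrightarrow0.\]
By \ref{Limits}(b) and the long exact sequences, it suffices to prove that $P\mapsto C_Z(P)$ and $P\mapsto Y(P)/Z$ have $\lim^i=0$ for $i\geq2$. We realize both as summands of the center functor of another saturated fusion system.

Put $\Gamma:=\Out_\K(S_0)$ and $V:=Z\oplus\mathbb F_p\Gamma$, a faithful $\Gamma$-module. For $P\in\Delta_0$, set $P^\#:=V\rtimes\ov P$. For $\vphi\in\Hom_\K(P,T)$, let $\vphi^\#\colon P^\#\to T^\#$ be the monomorphism which acts as $\vphi|_{S_0}$ on $V$ and as $\ov\vphi$ on $\ov P$. Let $\K^\#$ be the fusion system on $T^\#$ generated by these maps. Its morphisms with domain $P^\#$ are the maps $\vphi^\#c_v$ with $v\in V$. If $\vphi^\#=\psi^\#c_v$, then $\ov\vphi=\ov\psi$, and $\vphi$ and $\psi$ have the same image in $\Gamma$. Therefore
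\begin{equation}\label{Kernel}
\vphi^\#=\psi^\#c_v\ \Longrightarrow\ \vphi\psi^{-1}\in D(P):=\Aut_{S_0}(P)\,(\Sigma(P)\cap\Aut_\K(P)).
\end{equation}
The group $D(P)$ is a normal $p$-subgroup of $\Aut_\K(P)$.

We check that $\K^\#$ is saturated. Let $Q\in\Delta_0$ be fully $\K$-normalized. The group $\Aut_{\K^\#}(Q^\#)$ is the product of the normal $p$-subgroup $\Aut_V(Q^\#)$ with the image of $\Aut_\K(Q)$. So $Q^\#$ is fully automized. Next let $\vphi\in\Iso_\K(P,Q)$, and write $N_{\vphi^\#}=R^\#$ with $P\leq R\leq N_T(P)$. For $x\in R$, \eqref{Kernel} gives $\vphi^{-1}c_x\vphi\in D(Q)\Aut_T(Q)=\Aut_T(Q)$. Hence $\vphi$ extends to $R$, and $\vphi^\#$ extends to $R^\#$. Since $V\leq Q^\#$, the same follows for each $\vphi^\#c_v$, so $Q^\#$ is receptive.

Now let $X$ be $\K^\#$-centric with $V\not\leq X$. Then $N_V(X)\not\leq X$, so $N_V(X)$ induces a non-inner automorphism of $X$. This automorphism centralizes $X\cap V$ and $X/(X\cap V)$, so it lies in $O_p(\Aut_{\K^\#}(X))$. Thus \cite[Thm.~I.3.10]{AKO}, due to \cite[Thm.~2.2]{BCGLO1}, applies to the set of overgroups of $V$. It shows that $\K^\#$ is saturated. We have also seen that every centric radical subgroup contains $V$.

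As $\Gamma$ is faithful on $V$, we have
\[C_{T^\#}(P^\#)=C_V(P)\times\ov{Y(P)},\qquad\ov{Y(P)}\cong Y(P)/Z.\]
So $\Delta^\#:=\{P^\#:P\in\Delta\}$ is the set of centric overgroups of $V$. For $P\in\Delta$, \ref{DeltaLemma} gives $D(P)\leq\Inn(P)$. By \eqref{Kernel}, the map $\vphi\mapsto\vphi^\#$ therefore induces an isomorphism $\OO_\Delta(\K)\cong\OO_{\Delta^\#}(\K^\#)$. Under it, the center functor of $\K^\#$ becomes
\[P\mapsto C_Z(P)\oplus C_{\mathbb F_p\Gamma}(P)\oplus Y(P)/Z.\]
The assertion follows from \ref{Limits}(b), applied to $\K^\#$.
\end{proof}

\begin{proposition}\label{NormalCase}
Let $\K$ and $\K'$ be saturated fusion systems on $T$ in which $S_0$ is normal. If $\X(\K)=\X(\K')$, then $\K$ and $\K'$ are equivalent.
\end{proposition}

\begin{proof}
The set $\Delta$ is the same for both systems. For $P\in\Delta$ and $\vphi\in\Hom_\K(P,T)$, choose $\vphi'\in\Hom_{\K'}(P,T)$ inducing the same maps as $\vphi$ on $S_0$ and $\ov P$. Then $\vphi'=\gamma\vphi$ for some $\gamma\in\Sigma(P)$. By \ref{DeltaLemma} for $\K'$, the possible $\gamma$ form exactly one coset
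\[e(\vphi)\in\Sigma(P)/\Aut_{Y(P)}(P)=(H_Z/I)(P).\]
The map $\vphi^*$ is induced by $\gamma'\mapsto\vphi\gamma'\vphi^{-1}$, and $(\gamma\vphi)(\gamma'\psi)=\gamma(\vphi\gamma'\vphi^{-1})\vphi\psi$. Since both systems contain the maps $c_t$, it follows that $e$ is a derivation.

By \ref{LimOne} and \ref{LimTwo}, the outer terms of the exact sequence
\[{\lim}^1H_Z\longrightarrow{\lim}^1(H_Z/I)\longrightarrow{\lim}^2I\]
vanish. So $e=\partial m$, where $m$ is represented by some $\sigma\in\Sigma(T)$. This says that $\sigma^{-1}(\vphi\sigma\vphi^{-1})$ lies in the coset $e(\vphi)$, that is, $\sigma^{-1}\vphi\sigma\in\Hom_{\K'}(P,T)$. By \ref{DeltaLemma}, every element of $\Hom_{\K'}(P,T)$ differs from one of these maps by an inner automorphism of $P$. Thus $\K^\sigma$ and $\K'$ have the same morphisms on $\Delta$. As $\Delta$ contains the centric radical subgroups of both, $\K^\sigma=\K'$.
\end{proof}

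\section{The proof of Theorem~\ref{Ext}}\label{S7}

Let $\K$ be saturated on $T$, with $S_0\unlhd\K$ and $\Aut_\K(S_0)\leq\Aut(\F_0)$. Then $\zeta$ is a homomorphism of $\Out_\K(S_0)$-modules. For a product $\E$ of $\F_0$ with $T$, and for $\vphi\in\Hom_\K(P,T)$ with $P\in\Delta_0$, put
\[\vphi^*\E:=(\E_{P\vphi})^{\vphi^{-1}}.\]
This is a product of $\F_0$ with $P$. Call $\E$ \emph{$\K$-stable} if $\vphi^*\E=\E_P$ for all such $\vphi$.

\begin{proof}[Proof of Theorem~\ref{Ext}(a)]
An equivalence preserves the factor datum and carries one internal product to the other. So the conditions are necessary. Assume that they hold. By \ref{NormalCase}, we may replace $\F$ by an equivalent extension so that $N_\F(S_0)=N_{\F'}(S_0)=:\K$. The products $\E:=(\F_0T)_\F$ and $\E':=(\F_0T)_{\F'}$ remain equivalent. By \ref{Diff}(d), we have $d(\E',\E)=\zeta_*z$ for some $z\in H_Z(T)$.

Both products are $\K$-stable, by the uniqueness statement in \ref{Internal} for $\F$ and for $\F'$. Hence $\partial\zeta_*z=0$ by \ref{Diff}(b),(c). Put $z':=z-\tau(\partial z)$. Then \ref{Transfer} gives
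\[\partial z'=0,\qquad\zeta_*z'=\zeta_*z-\tau(\partial\zeta_*z)=\zeta_*z.\]
Choose $\sigma\in\Sigma(T)$ with $[\sigma]=z'$. The second equation shows that $\E^\sigma=\E'$. The first says that $\sigma^{-1}\vphi\sigma\in\Aut_Z(P)\vphi$ for all $P\in\Delta_0$ and $\vphi\in\Hom_\K(P,T)$, so $\K^\sigma=\K$. By \ref{Frattini}, $\F^\sigma=\F'$. The assertion for odd $p$ now follows from Theorem~\ref{Odd}(a).
\end{proof}

\begin{lemma}\label{StableExists}
If a product of $\F_0$ with $T$ exists, then a $\K$-stable one exists.
\end{lemma}

\begin{proof}
Let $\E$ be a product. By \ref{Diff}, $e(\vphi):=d(\E_P,\vphi^*\E)$ is a derivation on $\Delta_0$ with values in $H_A$. By \ref{Transfer}, $e=\partial m$ for some $m\in H_A(T)$. Let $\E'$ be the product with $d(\E',\E)=m$. Then $d(\E'_P,\vphi^*\E')=m|_P+e(\vphi)-\vphi^*m=0$.
\end{proof}

To prove saturation we use bifree virtual bisets with coefficients in $\mathbb Z_{(p)}$. The product of a $(P,Q)$-biset $X$ and a $(Q,R)$-biset $X'$ is $XX':=X\times_QX'$, and $X^\op$ is the opposite biset. For a monomorphism $\vphi\colon P\to Q$, let $[\vphi]$ be $Q$ regarded as a $(P,Q)$-biset through $\vphi$. Then $[\vphi][\psi]=[\vphi\psi]$. For a monomorphism $\theta$ from a subgroup of $P$ to $Q$, let $|X^\theta|$ count the points $\xi$ with $x\xi=\xi(x\theta)$ for all $x$ in the domain of $\theta$.

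We call $X$ \emph{right $\G$-stable}, for a fusion system $\G$ on $Q$, if $|X^{\theta\chi}|=|X^\theta|$ for all $\theta$ and all $\G$-morphisms $\chi$ defined on the image of $\theta$. Left stability is defined by passing to $X^\op$. It suffices to check stability on generators of $\G$. A virtual $(Q,Q)$-biset $X$ is \emph{characteristic} for $\G$ if it is left and right $\G$-stable, $|X|/|Q|$ is a unit, and $X$ is a linear combination of bisets $[\iota]^\op[\vphi]$ with $\iota$ an inclusion and $\vphi$ in $\G$. We need two results.
\begin{itemize}
\item A fusion system with a characteristic element is saturated \cite[Thm.~A]{RS}. This goes back to Puig \cite{Pu}.
\item A saturated system $\G$ has a unique characteristic idempotent $\omega_\G$, and $\omega_\G^\op=\omega_\G$. We have $X\omega_\G=X$ if $X$ is right $\G$-stable, and $\omega_\G X=X$ if $X$ is left $\G$-stable. See \cite{Ra} and \cite[Section~4]{RS}.
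\end{itemize}

\begin{lemma}\label{Idem}
Let $\E$ be a product, and write $\omega_R:=\omega_{\E_R}$ for $R\in\Delta_0$. Then $\omega_R[\iota_R]=[\iota_R]\omega_T$.
\end{lemma}

\begin{proof}
Write $\E=\E(\rho)$ and $X:=\omega_R[\iota_R]$. For $Q\leq R$, the number $|\omega_R^\theta|$ has a constant value $w_Q$ on $\Hom_{\E_R}(Q,R)$, and it is zero on all other monomorphisms $Q\to R$. Hence, for a monomorphism $\theta\colon Q\to T$,
\[|X^\theta|=w_Q\,\nu(\theta),\qquad\nu(\theta):=|\{Rt\in R\backslash T:\theta c_t^{-1}\in\Hom_{\E_R}(Q,R)\}|.\]
Clearly $\nu(\theta c_u)=\nu(\theta)$ for $u\in T$. Let $\chi\in B_\rho(P)$ with $Q\theta\leq P$. Then $\theta\chi c_t^{-1}=(\theta c_t^{-1})(c_t\chi c_t^{-1})$, and the last factor lies in $B_\rho(P^{t^{-1}})$. By \ref{Restrict}(a), each coset counted by $\nu(\theta)$ is thus counted by $\nu(\theta\chi)$. So $\nu(\theta)\leq\nu(\theta\chi)$ for all $\E$-morphisms $\chi$, and equality follows by taking inverses.

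This shows that $X$ is right $\E$-stable. Since $[\iota_R]\omega_T$ is left $\E_R$-stable, we obtain $X=X\omega_T=\omega_R([\iota_R]\omega_T)=[\iota_R]\omega_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ext}(b)]
An extension contains a product by \ref{Internal}. Conversely, suppose a product exists. By \ref{StableExists}, there is a $\K$-stable product $\E=\E(\rho)$. Let $\F$ be the fusion system on $T$ generated by $\E$ and $\K$.

Let $P\in\Delta_0$ and $\vphi\in\Hom_\K(P,T)$. Since $\vphi$ carries $\E_P$ to $\E_{P\vphi}$, it carries $\omega_P$ to $\omega_{P\vphi}$. So \ref{Idem} gives $[\vphi]\omega_T=\omega_P[\vphi]$. Taking opposites in \ref{Idem} gives $\omega_T[\iota_P]^\op=[\iota_P]^\op\omega_P$. Hence $\omega_T$ commutes with $[\iota_P]^\op[\vphi]$. By ($\Omega$1), it therefore commutes with the biset $\Omega$ from the proof of \ref{Transfer}, and also with $\Omega^\op$.

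Every $\K$-morphism extends to a member of $\Delta_0$, so $\Omega$ is left $\K$-stable by ($\Omega$2). Thus
\[X:=\omega_T\,\Omega\,\Omega^\op=\Omega\,\Omega^\op\,\omega_T\]
is stable on both sides under $\E$ and under $\K$, and hence under $\F$. By the Mackey formula it involves only $\F$-morphisms, and $|X|/|T|=n^2$. So $X$ is characteristic for $\F$, and $\F$ is saturated.

The generators of $\F$ show that $S_0$ is strongly closed. They also show that each $\F$-morphism between subgroups of $S_0$ is a composite of $\F_0$-morphisms and restrictions of elements of $\Aut_\K(S_0)\leq\Aut(\F_0)$. This gives the invariance and Frattini conditions for $\F_0$ in $\F$. The extension condition holds already in $\E$. So $\F_0\unlhd\F$.

We claim that $\X(\F)=\X(\K)$. A morphism of $\F$ defined on an overgroup of $S_0$ is a composite of restrictions of $\K$-morphisms and of maps $\vphi\in B_\rho(P)$ with $P\in\Delta_0$. Such a $\vphi$ gives the pair $(\alpha,\id_{\ov P})$, where $\alpha\in\Aut_{\F_0}(S_0)$ and $[\Aut_P(S_0),\alpha]\leq\Inn(S_0)$. Apply \ref{Restrict}(b) with $N_{\F_0}(S_0)$ in place of $\F_0$ and with the product $(N_{\F_0}(S_0)T)_\K$ in place of $\E$. It shows that this pair lies in $\X(\K)$, which proves the claim.

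By \ref{NormalCase}, there is $\sigma\in\Sigma(T)$ with $N_\F(S_0)^\sigma=\K$. Then $\F^\sigma$ is the required extension.
\end{proof}

\section{Final Remarks and Examples}\label{S8}

\subsection{Two consequences for odd primes}

\begin{corollary}\label{Cons}
Let $p$ be odd, and let $\F$ be a saturated fusion system on $T$.
\begin{itemize}
\item[(a)] If $T=\hyp(\F)\times R$, then $\F\cong O^p(\F)\times\F_R(R)$.
\item[(b)] If $\F_0\unlhd\F$ and $C_T(S_0)\leq S_0$, then $\F$ is determined up to equivalence by $T$, $\F_0$ and $\Aut_\F(S_0)$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) follows from Corollary~\ref{OddCor}. In (b), an element $\alpha\in\Aut_\F(S_0)$ extends to $P\geq S_0$ if and only if $P\leq N_\alpha$. The induced map on $\ov P$ is determined by $\alpha$, because $\ov T$ embeds in $\Out(S_0)$. So $\Aut_\F(S_0)$ determines $\X(\F)$, and Theorem~\ref{Ext}(a) applies.
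\end{proof}

\subsection{The prime $2$}

\begin{ex}\label{A6}
Let $\F_0$ be the $2$-fusion system of $\mathrm{Alt}(6)$, so that $S_0\cong D_8$.

The Sylow $2$-subgroup $T=\langle(1\,2),(1\,3)(2\,4),(5\,6)\rangle$ of $\mathrm{Sym}(6)$ equals $S_0\times\langle(5\,6)\rangle$. Thus the fusion systems of $\mathrm{Sym}(6)$ and $\mathrm{Alt}(6)\times C_2$ are both products of $\F_0$ with $T$. The second has nontrivial center. The first does not, since each involution in $Z(T)$ has the cycle type of some other element of $T$. So Theorem~\ref{Odd}(a), Corollary~\ref{OddCor} and \ref{Cons}(a) fail for $p=2$. For $S_0\times C_2^k$ in place of $T$, the cokernel in Theorem~\ref{All} is the $k$-th direct power of the one for $k=1$. Hence the number of equivalence classes of products is unbounded.

Now let $T$ be the central product $S_0\circ C_4$. We have $J(S_0)=S_0=G_0$, so $G=T$ satisfies the condition in Theorem~\ref{Odd}(b). In a product, an automorphism of order $3$ of a four-subgroup $Q\leq S_0$ would extend to $C_T(Q)\cong C_4\times C_2$. The automorphism group of $C_4\times C_2$ is a $2$-group, so no product exists.
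\end{ex}

\subsection{The remaining conditions}

\begin{ex}
Let $p$ be odd, and let $\F_0$ be the $p$-fusion system of the dihedral group of order $2p$. If $T$ is cyclic of order $p^2$, there is no product, because an automorphism of $T$ inverting $S_0$ also inverts $T/S_0$. If $T\cong C_p\times C_p$, then Theorem~\ref{Odd} gives $p$ products, one for each complement to $S_0$. This is the phenomenon of \cite[Example~7.4]{He1}. So the existence condition is not automatic, and equivalence cannot be replaced by equality.
\end{ex}

\begin{ex}
In Theorem~\ref{Ext}(a), it is not enough to prescribe $\F/S_0$ and $\Aut_\F(S_0)$ separately. Let $T=C_3\times C_3$, let $S_0$ be the first factor, and put $\F_0=\F_{S_0}(S_0)$. The $3$-fusion systems of $\mathrm{Sym}(3)\times\mathrm{Sym}(3)$ and $T\rtimes\langle-1\rangle$ are extensions of $\F_0$. They have the same factor system and induce the same automorphism group on $S_0$, but they are not isomorphic.
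\end{ex}

\begin{thebibliography}{BCGLO07}

\bibitem[AKO11]{AKO} M.~Aschbacher, R.~Kessar and B.~Oliver, \emph{Fusion systems in algebra and topology}, London Math. Soc. Lecture Note Ser. 391, Cambridge University Press, 2011.

\bibitem[Asc11]{As} M.~Aschbacher, \emph{The generalized Fitting subsystem of a fusion system}, Mem. Amer. Math. Soc. \textbf{209} (2011), no.~986.

\bibitem[BCGLO05]{BCGLO1} C.~Broto, N.~Castellana, J.~Grodal, R.~Levi and B.~Oliver, \emph{Subgroup families controlling $p$-local finite groups}, Proc. London Math. Soc. \textbf{91} (2005), 325--354.

\bibitem[BCGLO07]{BCGLO2} C.~Broto, N.~Castellana, J.~Grodal, R.~Levi and B.~Oliver, \emph{Extensions of $p$-local finite groups}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3791--3858.

\bibitem[BLO03]{BLO} C.~Broto, R.~Levi and B.~Oliver, \emph{The homotopy theory of fusion systems}, J. Amer. Math. Soc. \textbf{16} (2003), 779--856.

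\bibitem[Che13]{Ch} A.~Chermak, \emph{Fusion systems and localities}, Acta Math. \textbf{211} (2013), 47--139.

\bibitem[CH22]{CH} A.~Chermak and E.~Henke, \emph{Fusion systems and localities -- a dictionary}, Adv. Math. \textbf{410} (2022); arXiv:1706.05343.

\bibitem[Gel10]{Ge} M.~Gelvin, \emph{Fusion action systems}, Ph.D. thesis, MIT, 2010.

\bibitem[GL16]{GL1} G.~Glauberman and J.~Lynd, \emph{Control of fixed points and existence and uniqueness of centric linking systems}, Invent. Math. \textbf{206} (2016), 441--484.

\bibitem[GL21]{GL2} G.~Glauberman and J.~Lynd, \emph{Rigid automorphisms of linking systems}, Forum Math. Sigma \textbf{9} (2021); arXiv:1909.13370.

\bibitem[GL26]{GL3} G.~Glauberman and J.~Lynd, \emph{Splitting the center of a Sylow subgroup}, arXiv:2602.01197.

\bibitem[GH22]{GH} V.~Grazian and E.~Henke, \emph{Kernels of localities}, Forum Math. Sigma \textbf{10} (2022); arXiv:2109.10962.

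\bibitem[Hen13]{He1} E.~Henke, \emph{Products in fusion systems}, J. Algebra \textbf{376} (2013), 300--319; arXiv:1210.2184.

\bibitem[Hen19]{He2} E.~Henke, \emph{Subcentric linking systems}, Trans. Amer. Math. Soc. \textbf{371} (2019), 3325--3373.

\bibitem[Hen21a]{He3} E.~Henke, \emph{Some products in fusion systems and localities}, arXiv:2107.00301.

\bibitem[Hen21b]{He4} E.~Henke, \emph{Normalizers and centralizers of subnormal subsystems of fusion systems}, arXiv:2109.14038.

\bibitem[JMO92]{JMO} S.~Jackowski, J.~McClure and B.~Oliver, \emph{Homotopy classification of self-maps of $BG$ via $G$-actions, II}, Ann. of Math. \textbf{135} (1992), 227--270.

\bibitem[Oli10]{Ol1} B.~Oliver, \emph{Extensions of linking systems and fusion systems}, Trans. Amer. Math. Soc. \textbf{362} (2010), 5483--5500.

\bibitem[Oli13]{Ol2} B.~Oliver, \emph{Existence and uniqueness of linking systems: Chermak's proof via obstruction theory}, Acta Math. \textbf{211} (2013), 141--175.

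\bibitem[OV07]{OV} B.~Oliver and J.~Ventura, \emph{Extensions of linking systems with $p$-group kernel}, Math. Ann. \textbf{338} (2007), 983--1043.

\bibitem[Pui09]{Pu} L.~Puig, \emph{Frobenius categories versus Brauer blocks}, Progr. Math. 274, Birkh\"auser, 2009.

\bibitem[Rag06]{Ra} K.~Ragnarsson, \emph{Classifying spectra of saturated fusion systems}, Algebr. Geom. Topol. \textbf{6} (2006), 195--252.

\bibitem[RS13]{RS} K.~Ragnarsson and R.~Stancu, \emph{Saturated fusion systems as idempotents in the double Burnside ring}, Geom. Topol. \textbf{17} (2013), 839--904.

\end{thebibliography}

\end{document}
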